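\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notat}[thm]{Notation}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Ha}{\mathrm{Ha}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
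\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\diam}[1]{{\langle #1 \rangle}}

\begin{document}

\title{On Galois Representations of Weight One\\ in All Degrees and at All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Galois representation into the Hecke algebra of the whole weight one coherent cohomology
of a Hilbert modular variety modulo a power of~$p$ is shown to be unramified above~$p$.
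The prime~$p$ may be~$2$ and may ramify arbitrarily in the totally real field.
We assume the Taylor--Wiles condition and, unless the field is quadratic,
that the residual representation is distinguished at those primes above~$p$
which are ramified or divide~$2$.
\end{abstract}

\section{Introduction}

Let $F$ be a totally real field of degree~$d$ and let $g$ be a holomorphic cuspidal eigenform over~$F$
of parallel weight~$1$. The Artin representation attached to~$g$ in \cite{DS} and~\cite{RT}
ramifies only at the primes dividing the level. Katz forms of weight~$1$ modulo powers of a prime~$p$
need not lift to characteristic zero. Their Galois representations come from congruences with
forms of higher weight, and could a priori ramify at~$p$ even when the level is prime to~$p$.

For $F=\QQ$, Wiese \cite{Wi} proved that the representation into the mod~$p$ Hecke algebra of weight~$1$
is unramified at~$p$, provided that the residual representation is irreducible and not scalar at~$p$.
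Calegari and Geraghty \cite{CG} and Calegari and Specter \cite{CS} removed these assumptions
and allowed any power of~$p$. Hilbert cusp forms were treated by Dimitrov and Wiese \cite{DW}
and by Deo, Dimitrov and Wiese \cite{DDW}; see also Theorem~1.3 of~\cite{KLS}.

Those results concern global sections. The line bundle of weight~$1$ has cohomology in
the degrees $0,\dots,d$, and for $d>1$ the intermediate degrees cannot be reached by $q$-expansions
or by Serre duality. Emerton, Reduzzi and Xiao conjectured that, for any $F$ and any~$p$,
the Galois representations in these degrees are unramified at~$p$ as well, at least modulo
an ideal which is nilpotent of an order depending only on~$d$. They proved the following case
(\cite{ERX}, Theorem~1.1).

\begin{prop}[Emerton, Reduzzi, Xiao]\label{prop:ERX}
Let $d=2$ and let $p>3$ be inert in~$F$. Let $\rho$ arise from the weight~$1$ cohomology modulo a power
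of~$p$. If the image of $\rhobar$ contains $\SL_2(\FF_p)$ and $\rhobar(\Frob_p)$ has distinct eigenvalues,
then $\rho$ is unramified at~$p$.
\end{prop}

In this article we treat all $d \ge 2$ and all~$p$. Most of the work goes into the primes
which ramify in~$F$ and into $p=2$.

To state the result, let $\cO$ be the ring of integers of a sufficiently large finite extension of~$\QQ_p$,
with uniformiser~$\varpi$ and residue field~$\FF$. Let $K \subset \GL_2(\widehat{\cO}_F)$ be a
sufficiently small open subgroup which is maximal outside a finite set~$S$ of primes not dividing~$p$.
Let $X = X_K$ be the smooth Pappas--Rapoport model over~$\cO$ of the Hilbert modular variety of level~$K$,
let $X^\tor$ be a toroidal compactification and let $\omega$ be the line bundle of parallel weight~$1$.
For $m \ge 1$ let $\TT$ be the $\cO$-algebra of endomorphisms of
$$ \bigoplus_{i=0}^d H^i(X^\tor, \omega/\varpi^m) $$
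generated by the Hecke operators $T_v$ and $S_v$ for $v \notin S$, $v \nmid p$. Let $\fm$ be a maximal ideal
of~$\TT$ with residue field~$\FF$ and let $\rhobar_\fm : G_F \to \GL_2(\FF)$ be its Galois representation~\cite{RX}.

We say that $\rhobar_\fm$ satisfies the {\em Taylor--Wiles condition} if $p=2$ and its image is not solvable,
or if $p>2$ and its restriction to $G_{F(\zeta_p)}$ is absolutely irreducible; for $p=5$ we exclude
the projective images $\mathrm{PSL}_2(\FF_5)$ and $\mathrm{PGL}_2(\FF_5)$.
We call a prime $\fp \mid p$ {\em exceptional} if it divides~$2$ or is ramified over~$p$ and, in addition,
the semisimplification of $\rhobar_\fm|_{G_\fp}$ is scalar.

\begin{thm}\label{thm:main}
Let $p$ be any prime and assume that $\rhobar_\fm$ is absolutely irreducible.
\begin{enumerate}[(a)]
\item\label{main:a}
For every $\fp \mid p$ the semisimplification of $\rhobar_\fm|_{G_\fp}$ is unramified.
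If $\fp$ is not exceptional, then $\rhobar_\fm$ is unramified at~$\fp$.
\item\label{main:b}
Assume the Taylor--Wiles condition. If $d>2$, assume also that no $\fp \mid p$ is exceptional.
Then there is a Galois representation
$$ \rho_\fm : G_F \to \GL_2(\TT_\fm) $$
which is unramified outside~$S$ and for which $\rho_\fm(\Frob_v)$ has characteristic polynomial
$X^2 - T_v X + S_v$ for all $v \notin S$, including those above~$p$.
In particular, $T_\fp \in \TT_\fm$ for $\fp \mid p$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Under the assumptions of~(\ref{main:b}), the universal deformation ring of $\rhobar_\fm$ for
deformations unramified outside~$S$ surjects onto $\TT_\fm$ for every~$m$. Thus the conjecture
of~\cite{ERX} holds at~$\fm$, with no nilpotent ideal.
\end{cor}

\begin{proof}
The traces and determinants of $\rho_\fm$ generate~$\TT_\fm$.
\end{proof}

The proof starts from the doubling idea of~\cite{Wi}, which has to be freed from $q$-expansions.
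In Section~\ref{sec:mf} we embed two copies of the weight~$1$ cohomology into the ordinary cohomology
of a vector bundle made from the functions on the $\fp$-torsion of the universal abelian scheme.
Modulo~$\varpi$ this bundle breaks up into line bundles. For ramified~$\fp$ they still have weight~$1$
at some embeddings, and in Section~\ref{sec:regular} we move them to regular weights. There the ordinary
cohomology lies in one degree, so it lifts to characteristic zero. This is the behaviour known from
higher Hida theory at split primes \cite{BP}, \cite{Gr}; we prove it at any prime by
intersection theory on chains of isogenies. Section~\ref{sec:galois} deduces unramifiedness modulo~$\varpi$
up to nilpotents. In Section~\ref{sec:proof} we remove the nilpotents by the patching method of~\cite{CG},
as proposed in~\cite{ERX}. We find that the higher cohomology dies in the tower of levels prime to~$p$
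(Theorem~\ref{thm:vanishing}). Section~\ref{sec:examples} contains two examples.

Theorem~\ref{thm:main} falls short of the full conjecture. We have not been able to remove the
Taylor--Wiles condition, nor to treat exceptional primes when $d>2$. At such a prime we know that the doubled
cohomology is ordinary only up to nilpotents, and this says too little when the two eigenvalues
of Frobenius agree.

\section{Modular classes and Hecke operators of weight one}\label{sec:mf}

In this section we collect the geometric input and prove the doubling statement in all degrees.

\begin{notat}\label{notat:mf}
\begin{itemize}
\item The set of $p$-adic embeddings of~$F$ is $\Sigma = \coprod_{\fq \mid p} \Sigma_\fq$.
The elements of $\Sigma_\fq$ are written $\tau=(i,j)$ with $i \in \ZZ/f_\fq\ZZ$ and $1 \le j \le e_\fq$,
where $i$ indexes the induced embedding $\overline{\tau}$ of the residue field.
They are ordered cyclically: $\tau+1$ is $(i,j+1)$ if $j<e_\fq$, and $(i+1,1)$ otherwise.
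Put $n_\tau=p$ if $j=1$ and $n_\tau=1$ otherwise, so that $\overline{\tau} = (\overline{\tau-1})^{n_\tau}$.

\item We fix $\fp \mid p$, with ramification index~$e$ and residue field $\FF_\fp$ of order $q=p^f$.
We put $d_\fp=ef$ and $d'=d-d_\fp$.

\item All levels $K$ are neat and maximal at~$p$, and the units of~$F$ lying in~$K$ have norm~$1$
and are congruent to~$1$ modulo all primes above~$p$.

\item $j : X \to X^*$ is the minimal compactification. A bar on a scheme denotes its special fibre.

\item $\HH = \cO[T_v,S_v : v \notin S,\ v \nmid p]$. Here $(\mathrm{N}v) T_v$ is the sum of the pull-backs
along the isogenies with kernel a line in $A[v]$, and $(\mathrm{N}\fa) S_\fa$ is the pull-back along $A \to A/A[\fa]$.
Frobenius elements are arithmetic.

\item $\rhobar$ is absolutely irreducible and $\fm$ is the corresponding maximal ideal of~$\HH$.
\end{itemize}
\end{notat}

In weight~$1$ all maximal ideals have Galois representations~\cite{RX}, so that localising at~$\fm$
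gives the same direct summand if $S$ is enlarged.

\subsection*{Integral models}

The scheme $X$ classifies abelian schemes $A$ with real multiplication, a level structure
and a Pappas--Rapoport filtration of their invariant differentials. Its graded pieces are line bundles
$\omega_\tau$ with product~$\omega$. Let $Y$ be the model of Iwahori level at~$\fp$. It classifies
isogenies $\phi : A_1 \to A_2$ of degree~$q$ with kernel $H \subset A_1[\fp]$ which respect the filtrations,
and it has two projections $\pi_1,\pi_2$ to~$X$. We write $\psi : A_2 \to A_1/A_1[\fp]$ for the complementary isogeny.
The Atkin--Lehner automorphism $\phi \mapsto \psi$ of~$Y$ exchanges the r\^oles of the two projections.

\begin{prop}\label{prop:geometry}
\begin{enumerate}[(a)]
\item\label{geo:a}
On $\Xbar$ there are rank two subquotients $\cD_\tau$ of $H^1_{\mathrm{dR}}(A)$ and exact sequences
\begin{equation}\label{eq:two}
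0 \to \omega_\tau \to \cD_\tau \to \nu_\tau \to 0, \qquad
0 \to \nu_{\tau-1}^{n_\tau} \to \cD_\tau \to \omega_{\tau-1}^{n_\tau} \to 0,
\end{equation}
which are functorial for isogenies respecting the filtrations.
A polarisation trivialises $\delta_\tau = \omega_\tau \otimes \nu_\tau$, so that
$\delta_\tau^{\#\FF-1}$ is canonically trivial. Products of powers of the $\omega_\tau$ and $\nu_\tau$
whose total exponent at~$\tau$ is independent of~$\tau$ are defined on~$X$.
The canonical bundle of~$X$ is $\omega^2 \otimes \bigotimes_\tau \delta_\tau^{-1}$.

\item\label{geo:b}
The partial Hasse invariants $h_\tau : \omega_\tau \to \omega_{\tau-1}^{n_\tau}$ given by~\eqref{eq:two}
cut out smooth proper divisors~$Z_\tau$ meeting transversally. Their complement is the ordinary locus.
For $\fq \mid p$ there is a partial Frobenius $\Phi_\fq : \Xbar \to \Xbar$ with
$\Phi_\fq^* \omega_\tau \cong \omega_{\tau-1}^{n_\tau}$ for $\tau \in \Sigma_\fq$.

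\item\label{geo:c}
If $d_\fp \ge 2$ and $\tau \in \Sigma_\fp$, then $Z_\tau$ is geometrically a $\PP^1$-bundle over a smooth variety.

\item\label{geo:d}
$Y$ is flat over~$\cO$ and $\Ybar$ is reduced. For $\tau \in \Sigma_\fp$ the map
$\phi^* : \pi_2^* \cD_\tau \to \pi_1^* \cD_\tau$ has rank one at every point of~$\Ybar$.
Let $x_\tau$ and $y_\tau$ be the maps it induces on $\omega_\tau$ and on~$\nu_\tau$.
Then $x_\tau y_\tau = 0$, and at each generic point of~$\Ybar$ exactly one of the two vanishes.

\item\label{geo:e}
$R^i\pi_{1*} \cO_Y$ and $R^i\pi_{1*} \pi_2^*\omega$ vanish for $i>0$ and are locally free for $i=0$.
Let $x : \pi_2^*\omega \to \pi_1^*\omega$ be induced by~$\phi$. There is a map
$\st : \pi_{1*}\pi_2^*\omega \to \omega$, the saving trace, which is $q^{-1} \tr \circ\, x$ on the generic fibre.
Both projections extend to the minimal compactifications and are finite near the cusps.
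\end{enumerate}
\end{prop}

\begin{proof}
For (\ref{geo:a}) and (\ref{geo:b}) see \cite{RX} and \cite{Di1}. If $n_\tau=1$, the fibration in~(\ref{geo:c})
forgets one step of the filtration. If $n_\tau=p$, it is due to Tian and Xiao \cite{TX} for unramified~$p$
and to Micolet \cite{Mi} in general. Parts (\ref{geo:d}) and (\ref{geo:e}) are in \cite{Di2} and \cite{Di3};
see also \cite{ERX}, Section~3.
\end{proof}

Let $w_\tau$ be the class of $\omega_\tau$ in $\mathrm{Pic} \otimes \QQ$; the class of $\nu_\tau$ is $-w_\tau$.
A power of $\omega_\tau$ is trivialised on the ordinary locus by a product of partial Hasse invariants,
so $w_\tau$ extends to~$\Xbar^*$. For a large integer $M$ put $a_{(i,j)} = M + (p-1)(j-1)$ and
$$ \kappa_\fq = \sum_{\tau \in \Sigma_\fq} a_\tau w_\tau, \qquad
   \kappa' = \sum_{\fq \neq \fp} \kappa_\fq, \qquad \kappa = \kappa_\fp + \kappa'.$$
Then $n_\tau a_\tau > a_{\tau-1}$ for all~$\tau$.

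\begin{lem}\label{lem:classes}
\begin{enumerate}[(a)]
\item\label{cl:a} Each $w_\tau^2$ is numerically trivial on $\Xbar^*$, and $\kappa$ is ample.
\item\label{cl:b} On any normal projective variety $V$ mapping to $\Xbar^*$, a positive multiple of
$\kappa_\fq$ has a non-zero section.
\item\label{cl:c} On a fibre of the $\PP^1$-bundle $Z_\tau$, the degree of $w_{\tau-1}$ is $-1$, that of
$w_\tau$ is $n_\tau$, and all other $w_\theta$ have degree~$0$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{cl:a}) The sequences~\eqref{eq:two} split each other on the ordinary locus and extend to $\Xbar^\tor$.
Their second Chern classes give $w_\tau^2 = n_\tau^2 w_{\tau-1}^2$. Going round $\Sigma_\fq$ gives $w_\tau^2=0$.
The bundle $\omega$ comes from an ample bundle on the minimal compactification of the Deligne--Pappas model.
Over that model $\Xbar$ is closed in a flag bundle, on which $\kappa$ is relatively ample because
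$a_{(i,j)}$ increases with~$j$. So $\kappa$ is ample for large~$M$.

(\ref{cl:b}) If $V$ meets the ordinary locus or a cusp, take a product of partial Hasse invariants.
Otherwise $V$ maps to~$\Xbar$. With $w_\fq = \sum_{\tau \in \Sigma_\fq} w_\tau$ we have
$\kappa_\fq = (M-e_\fq) w_\fq + \sum_{0 \le t<e_\fq} (\Phi_\fq^t)^* w_\fq$, so it is enough to treat~$w_\fq$.
This is the Hodge line bundle of the $p$-divisible group $A[\fq^\infty]$. On the closure of each
Ekedahl--Oort stratum of the stack of $F$-zips, a power of the Hodge line bundle has a section which is invertible on
the stratum (\cite{GK}, Theorem~3.2.3, which applies to the Hodge character for all~$p$).
Pull back the section for the stratum of the generic point of~$V$.

(\ref{cl:c}) Let $c_\theta$ be the degrees. On $Z_\tau$ we have $w_\tau = -n_\tau w_{\tau-1}$, and adjunction gives
$\sum_{\theta \neq \tau} c_\theta = -1$. On a $\PP^1$-bundle, a class of square zero and of non-zero degree on the fibres
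is numerically proportional to the relative canonical class, as one sees by pushing its square down.
As $\kappa^{d-1} \neq 0$ on each component of~$Z_\tau$, we have $\prod_{\theta \neq \tau} w_\theta \neq 0$ there,
and no two of these factors are proportional. So there is just one $\theta \neq \tau$ with $c_\theta \neq 0$,
and $c_\theta=-1$. If $\theta \neq \tau-1$, then on a general fibre $h_{\theta+1}$ would be a non-zero section
of a bundle of negative degree.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $\cL$ be a product of powers of the $\omega_\tau$ and $\nu_\tau$, over $\cO$ or $\cO/\varpi^m$,
and let $D$ be the boundary of $X^\tor$. After localisation at~$\fm$ the maps
$$ H^i(X^\tor,\cL(-D)) \to H^i(X^*,j_*\cL) \to H^i(X^\tor,\cL) $$
are isomorphisms.
\end{lem}

\begin{proof}
The direct image of $\cL$ on $X^*$ is $j_*\cL$, and $\cL(-D)$ has no higher direct images (\cite{Di3}, \cite{Lan}).
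So it suffices to show that $H^*(D,\cL)_\fm=0$. The module $H^*(D,\cL)$ is a sum, over the cusps, of the cohomology
of a group of units acting on the constant terms. If $v$ splits in a large enough ray class field, then
$T_v-2$ and $S_v-1$ are topologically nilpotent on it. Were these elements all in~$\fm$,
the irreducible representation $\rhobar$ would have abelian image.
\end{proof}

\subsection*{Hecke sheaves}

By a {\em Hecke sheaf} we mean a vector bundle $\cV$ on $X$ or on $X \otimes \cO/\varpi^m$,
functorial for isogenies of degree prime to~$p$, together with a map
$\varphi : \pi_2^*\cV \to \pi_1^*\cV$ compatible with these isogenies. In all our examples $\varphi$ is~$\phi^*$.
We put
$$ H^i(\cV) = H^i(X^*, j_*(\omega \otimes \cV))_\fm. $$
Thus the weight~$1$ cohomology is $H^i(\cO/\varpi^m)$. Pull-back by~$\pi_2$, followed by $\varphi$ and by~$\st$, defines
an operator $T$ on $H^i(\cV)$, by Proposition~\ref{prop:geometry}~(\ref{geo:e}). It commutes with the Hecke operators
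away from~$p$, and for the bundles of Lemma~\ref{lem:boundary} it is the operator $T_\fp$ of~\cite{Di2}.
Let $H^i_\ord(\cV)$ be the largest direct summand on which $T$ is invertible. It is zero if $\varphi=0$.
A short exact sequence of Hecke sheaves gives a long exact sequence for $H^i$ and for $H^i_\ord$,
provided that the underlying sequence of bundles splits on the ordinary locus.

A {\em twist} is a Hecke sheaf $\cE = \bigotimes_{\theta \notin \Sigma_\fp} \omega_\theta^{k_\theta}$ on $\Xbar$
in which all $k_\theta$ are divisible by $2(\#\FF-1)$. Its map $\varphi$ is an isomorphism.
On $H^i(\cE)$ and on $H^i(\cO/\varpi^m)$ the operator $S_\fa$ depends only on the class of~$\fa$ in a narrow ray class group
of conductor prime to~$p$. In particular, $S_\fp$ is invertible and is given by an element of~$\HH$.

\subsection*{Doubling of weight one classes}

For a module $N$ over $\HH[T_\fp]$ we define its {\em double}
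$$ \widetilde{N} = N[U]/(U^2 - T_\fp U + S_\fp) = N \oplus UN. $$
Let $\chi_i : \FF_\fp^\times \to \cO^\times$ be the Teichm\"uller lift of the $i$-th embedding.
For a finite locally free $\FF_\fp$-vector space scheme~$G$ let $\cI_i(G)$ be the $\chi_i$-eigenspace of its
augmentation ideal, and put
$$ \cJ(G) = \bigotimes_{i \in \ZZ/f\ZZ} \cI_i(G)^{\otimes (p-1)}. $$
Taking $G=A[\fp]$ we obtain Hecke sheaves $\cI_i$ and $\cJ$ on~$X$.

\begin{prop}\label{prop:doubling}
Let $\cE$ be a twist or the sheaf $\cO/\varpi^m$. Then the double of $H^i(\cE)$ embeds into $H^i_\ord(\cJ \otimes \cE)$,
compatibly with the Hecke operators away from~$p$, in such a way that $U$ corresponds to~$T$.
\end{prop}

\begin{proof}
We construct maps of sheaves over~$\cO$ and check identities between them on the generic fibre.
They can then be tensored with~$\cE$, which we omit.

Let $H' = A_1[\fp]/H \subset A_2[\fp]$ be the kernel of~$\psi$. The map $\varphi$ on $\cJ$ factors through $\cJ(H')$.
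By \cite{Ra}, the $\cI_i(H')$ are line bundles, and in terms of local generators $X_i$ the scheme $H'$ has
equations $X_{i-1}^p = s_i X_i$. On the generic fibre $\cJ(H')$ has the generator
$\epsilon = \bigotimes \chi_i^{\otimes(p-1)}$, which does not depend on an identification of $H'$ with $\FF_\fp$
because $\prod \chi_i^{p-1}=1$. The equations give $\bigotimes X_i^{\otimes (p-1)} = (\prod s_i)\, \epsilon$.
Both $\prod s_i$ and $q x^{-1}$ generate the Fitting ideal of the invariant differentials of~$H'$.
Hence $g \otimes \epsilon \mapsto q^{-1} x(g)$ is an isomorphism
$\pi_2^*\omega \otimes \cJ(H') \cong \pi_1^*\omega$. The two halves of~$\varphi$, together with~$\st$, now give maps
$$ \pi_{1*}\pi_1^*\omega \xrightarrow{\ \alpha\ } \omega \otimes \cJ \xrightarrow{\ \beta\ } \pi_{2*}\pi_1^*\omega. $$
By Proposition~\ref{prop:geometry}~(\ref{geo:e}), both outer sheaves compute $N=H^i(Y^*,j_*\pi_1^*\omega)_\fm$.
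We have $\alpha\beta=T$ on $H^i(\cJ)$, and we put $U=\beta\alpha \in \End(N)$. On the generic fibre
\begin{equation}\label{eq:U}
(\beta\alpha\, g)(A_1 \to A_2) = q^{-1}\, x \sum_{\ell \neq H'} g(A_2 \to A_2/\ell),
\end{equation}
where $\ell$ runs through the lines in $A_2[\fp]$ other than~$H'$.

Let $a = \pi_1^*$ and $b = x \pi_2^*$ be the two maps from the weight~$1$ cohomology to~$N$. The sum in~\eqref{eq:U}
has $q$ terms, so $Ua=b$. Adding and subtracting the term $\ell=H'$ shows that
$\beta\alpha x = b \circ \st - W$ on $\pi_{1*}\pi_2^*\omega$, where $W$ is $q^{-1}\phi^*\psi^*$ composed with the Atkin--Lehner
pull-back. Since $W\pi_2^* = a S_\fp$, we get $Ub = bT_\fp - aS_\fp$. So $(a,b)$ is a $U$-linear map from the double to~$N$.

The map $\st \circ qx^{-1}$ takes $a$ to $q+1$ and $b$ to $qT_\fp$. The saving trace for $\pi_2$, which is
generically $\tr \circ\, x^{-1}$, takes $b$ to $q+1$. The resulting $2 \times 2$-matrix is unipotent modulo~$q$, so $(a,b)$ is injective.
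Finally $U$ is invertible on the double. Hence $\alpha$ embeds the double into $H^i_\ord(\cJ)$.
\end{proof}

\begin{lem}\label{lem:filtration}
Put $\sigma=(i,e) \in \Sigma_\fp$. The Hecke sheaf $\cI_i/\varpi$ has a filtration in three steps,
split on the ordinary locus, with subbundle~$\nu_\sigma$, with quotient~$\omega_\sigma$, and with $\varphi=0$ on the middle piece.
\end{lem}

\begin{proof}
The differential at the origin gives a surjection from $\cI_i/\varpi$ to~$\omega_\sigma$.
The additive functions on $A[\fp]$ are identified with $H^1(A,\cO_A)[\fp]$ by a uniformiser at~$\fp$,
compatibly with base change. This module contains $\nu_\sigma$, which thereby becomes a subbundle of $\cI_i/\varpi$.
Both maps are functorial. On the ordinary locus the first map is restriction to the multiplicative part of $A[\fp]$ and
the second is pull-back from the \'etale quotient. So there they are split and their composite is zero;
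by density it is zero everywhere.

The map $\varphi$ factors through the line bundle $\cI_i(H')$. At a generic point of $\Ybar$ one of $x_\sigma$, $y_\sigma$
is non-zero, so $\varphi$ vanishes there on the middle piece. We conclude because $\Ybar$ is reduced.
\end{proof}

\section{Passage to regular weights}\label{sec:regular}

In this section we relate the doubled cohomology to characteristic zero. Consider the groups
$H^i_\ord(\cL)$ which are free over~$\cO$, where $\cL$ is a product on $X$ of powers of the $\omega_\tau$ and~$\nu_\tau$,
the weight of $\omega \otimes \cL$ is different from~$1$ at every embedding, and the factor of $\cL$ at each $\tau \in \Sigma_\fp$ is
a positive power of $\omega_\tau$ or of~$\nu_\tau$. Let $U$ act on them as the unit root of $X^2-TX+S_\fp$.
We call a finite module {\em classical} if it is a subquotient of a finite sum of such groups,
compatibly with $U$ and with all Hecke operators away from~$p$.

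\begin{thm}\label{thm:classical}
There is a constant $c$, depending only on $F$ and~$p$, such that the following holds for all $K$ and all~$i$.
\begin{enumerate}[(a)]
\item\label{class:a} The double of $H^i(\cO/\varpi)$ has a filtration with at most $c$ graded pieces, all of them classical.
\item\label{class:b} If $e=1$ and $p>2$, it can be taken to be the double of a filtration of $H^i(\cO/\varpi)$.
\item\label{class:c} The double of $H^0(\cO/\varpi^m)$ is classical for all~$m$.
\end{enumerate}
\end{thm}

For the levels considered there, part~(\ref{class:c}) is contained in~\cite{DDW}. We need it at all levels and include a proof.

\subsection*{Shifting the weight}

A {\em monomial} is a Hecke sheaf $\lambda = \bigotimes_{\tau \in \Sigma_\fp} \lambda_\tau^{r_\tau}$ on~$\Xbar$, where
$\lambda_\tau \in \{\omega_\tau,\nu_\tau\}$, the $r_\tau \ge 0$ are not all zero, and the character
$\prod \overline{\tau}^{\,r_\tau}$ of $\FF_\fp^\times$ is trivial. Its {\em degree} is $\sum r_\tau$ and its {\em type} is the set $J$ of
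those~$\tau$ for which $\nu_\tau$ occurs. It is {\em regular} if all $r_\tau \ge 1$, and {\em generic} if, moreover,
its degree exceeds~$d_\fp$.

A product containing both $\omega_\tau$ and $\nu_\tau$ for some $\tau \in \Sigma_\fp$ has $\varphi=0$. By Lemma~\ref{lem:filtration}, therefore,
$\cJ/\varpi$ is filtered by sheaves with $\varphi=0$ and by the $2^f$ monomials
\begin{equation}\label{eq:start}
\bigotimes_{i \in \ZZ/f\ZZ} \lambda_{(i,e)}^{p-1}.
\end{equation}

\begin{lem}\label{lem:shift}
Let $\cE$ be a twist and let $\lambda = \lambda' \otimes \lambda_\tau$ be a monomial with $r_\tau \ge 1$.
Put $\lambda^+ = \lambda' \otimes \omega_{\tau-1}^{n_\tau}$ and $\lambda^- = \lambda' \otimes \nu_{\tau-1}^{n_\tau}$.
\begin{enumerate}[(a)]
\item\label{shift:a} If $r_\tau \ge 2$, there is a long exact sequence
$$ \cdots \to H^i_\ord(\lambda^- \otimes \cE) \to H^i_\ord(\lambda \otimes \cE) \to H^i_\ord(\lambda^+ \otimes \cE) \to \cdots.$$
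\item\label{shift:b} If $r_\tau=1$ and $r_{\tau-1}=0$, then $H^i_\ord(\lambda \otimes \cE) \cong H^i_\ord(\lambda^\pm \otimes \cE)$,
with the sign $+$ if $\lambda_\tau=\omega_\tau$ and the sign $-$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{shift:a}) Tensor the two sequences~\eqref{eq:two} with $\lambda' \otimes \cE$. In the first, one outer term is
$\lambda \otimes \cE$ and the other has $\varphi=0$.

(\ref{shift:b}) The sequences~\eqref{eq:two} give injections $\omega_\tau \to \omega_{\tau-1}^{n_\tau}$ and
$\nu_{\tau-1}^{n_\tau} \to \nu_\tau$ of Hecke sheaves, both with cokernel $\omega_{\tau-1}^{n_\tau}|_{Z_\tau}$.
By Lemma~\ref{lem:classes}~(\ref{cl:c}), the bundle $\omega \otimes \lambda' \otimes \cE \otimes \omega_{\tau-1}^{n_\tau}$ has degree
$(n_\tau-1)-n_\tau=-1$ on the fibres of~$Z_\tau$. So it has no cohomology on~$Z_\tau$.
\end{proof}

In either case we speak of a {\em shift at~$\tau$}. It lowers $r_\tau$ by~$1$ and raises $r_{\tau-1}$ by~$n_\tau$,
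so it never lowers the degree. After terms with $\varphi=0$ are discarded, it replaces $\lambda$ by one or two monomials.
On global sections, shifts by partial Hasse invariants are a familiar tool in partial weight one; see~\cite{KLS}.

\begin{lem}\label{lem:game}
\begin{enumerate}[(a)]
\item\label{game:a} Finitely many shifts turn any monomial into regular ones.
\item\label{game:b} For generic~$\lambda$, the module $H^i_\ord(\lambda \otimes \cE)$ depends only on $i$, on $\cE$ and on the type of~$\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{game:a}) Suppose that some exponent is zero. We show that the number of non-zero exponents can be increased.
Given $\sigma$ with $r_\sigma>0$, choose $\tau$ with $r_{\tau-1}=0$ and $r_\tau,\dots,r_\sigma>0$.
Shift at $\tau, \tau+1, \dots, \sigma$ in turn, stopping after the first shift at an exponent at least~$2$.
Each of these shifts is allowed because the preceding exponent is zero, and a shift at an exponent at least~$2$ achieves our aim.
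So we are done if some exponent is at least~$2$. If not, the procedure moves an exponent~$1$ from $\sigma$ to $\sigma-1$.
Repeating it with $\sigma-1,\sigma-2,\dots$ we eventually shift at an index with $n_\tau=p$, which creates an exponent at least~$2$.

(\ref{game:b}) For regular $\lambda$, one of $\lambda^\pm$ in Lemma~\ref{lem:shift}~(\ref{shift:a}) has $\varphi=0$.
So the shift is an isomorphism and preserves the type. Fix~$\sigma$. Such shifts lead to $r_\tau=1$ for all
$\tau \neq \sigma$ and $r_\sigma \ge 2$. The condition on the character determines $r_\sigma$ modulo $q-1$.
Sending one unit of $r_\sigma$ once round $\Sigma_\fp$ raises $r_\sigma$ by $q-1$.
\end{proof}

\begin{lem}\label{lem:H0}
If $\lambda$ is a monomial of non-empty type and $\cE$ is a twist, then $H^0_\ord(\lambda \otimes \cE)=0$.
\end{lem}

\begin{proof}
We argue as in \cite{DDW}, Section~1.4. Near the cusps $H$ is either \'etale or multiplicative.
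Where it is \'etale, all $y_\tau$ vanish and so does~$\varphi$. Where it is multiplicative, $\pi_1$ is an isomorphism and
$\pi_2^*$ multiplies the exponents of a $q$-expansion by~$\fp$. So at every cusp the exponents of a form in the image of $T^n$
lie in $\fp^n$ times the lattice of exponents. An ordinary form thus has constant $q$-expansions.
It is cuspidal by Lemma~\ref{lem:boundary}, hence zero.
\end{proof}

\subsection*{Chains of isogenies}

In this subsection we work over $\Fbar_p$. Following \cite{To}, we call a line bundle $L$ on a projective scheme~$Z$
{\em $s$-ample} if for each coherent $\cF$ one has $H^i(Z,\cF \otimes L^n)=0$ for $i>s$ and large~$n$.
This depends only on the ray of $L$ in $\mathrm{Pic} \otimes \QQ$.

\begin{lem}\label{lem:ample}
Let $L$ and $L'$ be line bundles on~$Z$. Suppose that on every normal variety $V$ finite over~$Z$:
\begin{enumerate}[(i)]
\item some positive powers of $L$ and of $L'$ have non-zero sections;
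\item $L \otimes L'$ is semi-ample, and the morphism it defines has fibres of dimension at most~$s$;
\item $c_1(L')^{t+1}$ is numerically trivial.
\end{enumerate}
Then $L$ is $(s+t)$-ample.
\end{lem}

\begin{proof}
By the usual d\'evissage, cohomological dimension and $s$-ampleness can be tested on the normalisations of the irreducible components.
By~(i), $L'$ is nef. Let $t(V) \le t$ be its numerical dimension on~$V$.

We claim that for a section $u$ of a positive power of~$L$, the locus $V_u$ where $u$ is invertible has cohomological dimension
at most $s+t(V)$. Replacing $u$ by a power, choose a non-zero section $u'$ of the same power of~$L'$.
By~(ii), $V_{uu'}$ is proper over an affine scheme with fibres of dimension at most~$s$, so its cohomological dimension is at most~$s$.
If $t(V)=0$, then $u'$ has no zeros. Otherwise $L'$ has numerical dimension less than $t(V)$ on each component of the divisor of~$u'$.
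For torsion-free $\cF$ the quotient $\cF[1/u']/\cF$ is a union of coherent sheaves supported on that divisor, and the claim follows by induction on~$t(V)$.

Now let $u$ be a non-zero section of $L^a$ on~$V$, let $\cF$ be torsion-free and let $i>s+t$. By induction on the dimension
we may assume the lemma for proper closed subschemes of~$V$, in particular for the divisor of~$u$. Then
$u : H^i(\cF \otimes L^n) \to H^i(\cF \otimes L^{n+a})$ is surjective for large~$n$. The direct limit of these
finite-dimensional spaces is a cohomology group of~$V_u$, which is zero by the claim. So they vanish for large~$n$.
\end{proof}

For $J \subseteq \Sigma_\fp$ let $Y_J \subset \Ybar$ be the reduced subscheme where $x_\tau=0$ for $\tau \in J$ and $y_\tau=0$ for
$\tau \in J^c = \Sigma_\fp \setminus J$. Call $J$ {\em mixed} if $J$ and $J^c$ are non-empty. Then $Y_J$ has no ordinary points, so it is projective.
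In this case let $C_J$ be the projective scheme of chains of isogenies
$$ A_{4d_\fp} \to \dots \to A_1 \to A_0 $$
all of whose steps lie in~$Y_J$, and let $W_J \subset \Xbar$ be the set of their end points~$A_0$.
Replacing each isogeny by the complementary one shows that the set of their starting points is~$W_{J^c}$.
If $J$ is not mixed, put $W_J=\Xbar^*$.

\begin{prop}\label{prop:chains}
For every $J$ there is a combination $L_J$ of the $w_\tau$ with $\tau \in J^c$, with non-negative rational coefficients,
such that on $W_J$ the class $L_J+\kappa'$ is $\#J$-ample and the class $L_J$ is $(\#J+d')$-ample.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:classes}~(\ref{cl:a}), the $(t+1)$-st power of a combination of $t$ of the classes $w_\tau$ is numerically trivial.
So Lemmas \ref{lem:classes} and~\ref{lem:ample} show that we can take $L_\emptyset = \kappa_\fp$ and $L_{\Sigma_\fp}=0$.

Let $J$ be mixed. In $\mathrm{Pic}(C_J) \otimes \QQ$ let $w_{t,\tau}$ be the class of $\omega_\tau$ for~$A_t$.
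Let $m_{t,\tau}$ be the class of the image of the map $\cD_\tau(A_{t-1}) \to \cD_\tau(A_t)$, which is a line subbundle.
Comparing the kernel and the image of this map with the sequences~\eqref{eq:two} gives, for $1 \le t \le 4d_\fp$,
\begin{equation}\label{eq:relations}
\begin{aligned}
m_{t,\tau} &= w_{t,\tau}, & m_{t,\tau+1} &= n_{\tau+1}\, w_{t-1,\tau} && (\tau \in J^c),\\
m_{t,\tau} &= -w_{t-1,\tau}, \quad & m_{t,\tau+1} &= -n_{\tau+1}\, w_{t,\tau} && (\tau \in J).
\end{aligned}
\end{equation}
Let $\tau$ now run through $\ZZ$, which we map onto the cycle $\Sigma_\fp$. Put $\varepsilon_\tau=1$ on $J^c$ and $\varepsilon_\tau=-1$ on~$J$.
Define $\eta$ and $b$ by $\eta(0)=0$, $b_0=1$ and
$$ \eta(\tau+1) = \eta(\tau)+\varepsilon_\tau, \qquad b_{\tau+1} = n_{\tau+1} b_\tau. $$
Adding $d_\fp$ to $\tau$ adds $g = d_\fp - 2\#J$ to $\eta(\tau)$ and multiplies $b_\tau$ by~$q$.
For $s \in \ZZ$, the relations~\eqref{eq:relations} say that
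\begin{equation}\label{eq:constant}
b_\tau^{-1}\, m_{s+\eta(\tau),\tau}
\end{equation}
is constant in~$\tau$ as long as $s+\eta(\tau)$ stays in $[1,4d_\fp]$.
Call $\tau \in J^c$ {\em free} if $\eta(\tau')>\eta(\tau)$ for all $\tau'>\tau$. If $\tau \in J^c$ is not free, let $\tau'>\tau$ be minimal
with $\eta(\tau'+1)=\eta(\tau)$. Then $\tau' \in J$ and $\tau'<\tau+d_\fp$. By~\eqref{eq:constant} the classes $m_{1,\tau+1}$ and
$m_{1,\tau'}$ are proportional. Thus
\begin{equation}\label{eq:matched}
\text{if $\tau \in J^c$ is not free, then $w_{0,\tau} \in \QQ\, w_{0,\tau'}$ for some $\tau' \in J$.}
\end{equation}

Suppose that $g \le 0$. Then no index is free, so $\kappa_\fp^{\#J+1}$ and $\kappa^{\#J+d'+1}$ are numerically trivial on~$W_J$.
Hence $\kappa'$ is $\#J$-ample by Lemma~\ref{lem:ample}, and $\dim W_J \le \#J+d'$. We take $L_J=0$.

Suppose that $g>0$. Let $\ell_s$ be the class~\eqref{eq:constant} for any $\tau$ with $s+\eta(\tau) \in [d_\fp,3d_\fp]$.
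It is well defined because $\eta$ never drops by more than~$\#J$. We have $\ell_{s+g}=q\ell_s$ and, for $d_\fp \le t<3d_\fp$,
$$ w_{t,\tau} = \varepsilon_\tau b_\tau\, \ell_{t-\mu(\tau)}, \qquad \mu(\tau)=\min(\eta(\tau),\eta(\tau+1)). $$
For free $\tau$ we have $w_{0,\tau} = b_\tau \ell_{-\eta(\tau)}$. Every $\ell_s$ occurs in this way: take the largest $\tau$ with $\eta(\tau)=-s$.
Put $z=q^{-1/g}$, so that $z^s\ell_s$ has period~$g$ and $b_\tau z^{\eta(\tau)}$ has period~$d_\fp$. Then
$$ \sum_{t=d_\fp}^{d_\fp+g-1} z^t \kappa_\fp(A_t) = \gamma \sum_{s=0}^{g-1} z^s \ell_s, \qquad
   \gamma = \sum_{\tau \bmod d_\fp} a_\tau \varepsilon_\tau b_\tau z^{\mu(\tau)}. $$
Since $(1-z)\varepsilon_\tau z^{\mu(\tau)} = z^{\eta(\tau)} - z^{\eta(\tau+1)}$, summation by parts gives
$$ (1-z)\gamma = \sum_{\tau \bmod d_\fp} (n_\tau a_\tau - a_{\tau-1})\, b_{\tau-1} z^{\eta(\tau)} > 0. $$
Approximate the $z^t$ by rational numbers and rescale. We obtain $c_t \in \QQ_{>0}$ with sum~$1$ such that
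$\sum c_t \kappa_\fp(A_t)$ is a positive rational combination of $\ell_0,\dots,\ell_{g-1}$. It is therefore the pull-back, by~$A_0$,
of a combination $L_J$ of the required form. The class $\kappa'(A_t)$ is independent of~$t$, so $L_J+\kappa'$ pulls back to the semi-ample class
$\sum c_t \kappa(A_t)$.

Let $V$ be normal and finite over~$W_J$. Semi-ampleness, and the existence of a non-zero section of some power, descend to $V$
from a variety which is proper and surjective over it (use Stein factorisation and norms). So on~$V$ a multiple of $L_J$ has a non-zero section and
$L_J+\kappa'$ is semi-ample. Let $V'$ be a component of a fibre. On an irreducible family of chains covering~$V'$, the points $A_t$ with
$d_\fp \le t<d_\fp+g$ are constant, since $\kappa$ is ample. So all $\ell_s$ vanish on this family, and $w_\tau$ is numerically trivial on $V'$ for free~$\tau$.
The same holds for $w_\theta$ with $\theta \notin \Sigma_\fp$. By~\eqref{eq:matched}, $\kappa^{\#J+1}$ is numerically trivial on~$V'$,
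whence $\dim V' \le \#J$. Apply Lemma~\ref{lem:ample} to the pairs $(L_J+\kappa',0)$ and $(L_J,\kappa')$.
\end{proof}

\subsection*{Concentration in one degree}

Call a twist $\cE$ {\em admissible} if its exponents are positive and
\begin{itemize}
\item $H^i_\ord(\lambda \otimes \cE)=0$ for every generic monomial $\lambda$ of type~$J$ and all $i \neq \#J$;
\item $H^i(\bigotimes_{\tau \in \Sigma_\fp}\omega_\tau \otimes \cE)=0$ for all $i>d_\fp$.
\end{itemize}
We write $\cV(L)$ for the product of $\cV$ with the powers of the $\omega_\tau$ prescribed by an integral combination~$L$ of the~$w_\tau$.

\begin{prop}\label{prop:pure}
For any twist $\cE$, the twist $\cE(n\kappa')$ is admissible for all sufficiently large and divisible~$n$.
\end{prop}

\begin{proof}
The second condition holds because $\kappa'$ is $d_\fp$-ample. For the first, let $\lambda$ be generic of type~$J$ and put
$\cF = \omega \otimes \lambda \otimes \cE(n\kappa')$.

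Let $J$ be mixed. As $\Ybar$ is reduced, $\varphi$ is killed by the ideal of~$Y_J$. Let $\cC$ be the annihilator of this ideal.
For a bounded coherent complex $\cP$ on the smooth variety~$\Xbar$ put
$$ \cP^+ = R\pi_{2*}(\cO_{Y_J} \otimes^L L\pi_1^*\cP), \qquad
   \cP^- = \omega^{-1} \otimes R\pi_{1*}(\cC \otimes^L L\pi_2^*(\omega \otimes \cP)). $$
These complexes are supported away from the cusps. For $\cP=\cO_{\Xbar}$, and for $\cP$ supported away from the cusps,
$\varphi$ and $\st$ give maps
$$ R\Gamma(\cF \otimes \cP^+) \to R\Gamma(\cF \otimes \cP) \to R\Gamma(\cF \otimes \cP^-), $$
natural in~$\cP$; for $\cP=\cO_{\Xbar}$ the middle term means $R\Gamma(\Xbar^*,j_*\cF)$. In that case $T$ is the first map
preceded by the unit $\cO_{\Xbar} \to \cO_{\Xbar}^+$. It is also the second map followed by $\st : \cO_{\Xbar}^- \to \cO_{\Xbar}$.
Iterating, we find complexes $\cP_1$ supported on~$W_J$ and $\cP_2$ supported on $W_{J^c}$, and maps
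$\cO_{\Xbar} \to \cP_1$ and $\cP_2 \to \cO_{\Xbar}$, such that $T^{4d_\fp}$ factors through the map induced by either of them.
In turn, these two maps factor through $\cO_W$ and through $R\mathcal{H}om(\cO_{W'},\cO_{\Xbar})$ respectively, for suitable infinitesimal
thickenings $W$ of $W_J$ and $W'$ of~$W_{J^c}$. The thickenings do not depend on~$\cF$.
By duality, $H^i_\ord(\lambda \otimes \cE(n\kappa'))$ is thus a subquotient of each of the spaces
\begin{equation}\label{eq:bounds}
H^i(W,\cF), \qquad H^{d-i}(W',\cF^{-1} \otimes \Omega^d_{\Xbar})^\vee.
\end{equation}
If $J$ is not mixed, the same holds with $W=W'=\Xbar^*$ and with the direct images of these two sheaves from $\Xbar^\tor$.
This follows from Lemma~\ref{lem:boundary} and its proof, and from Serre duality on~$\Xbar^\tor$.

By Lemma~\ref{lem:game}~(\ref{game:b}) we may change $\lambda$ within its type. Replace it by $\lambda(nL_J)$.
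By Proposition~\ref{prop:chains} the first space in~\eqref{eq:bounds} then vanishes for $i>\#J$, if $n$ is large and divisible.
Now fix~$n$, and instead raise the exponents of the~$\nu_\tau$ so as to replace the line bundle $\lambda$ by $\lambda(-n'L_{J^c})$.
For large and divisible~$n'$ the second space vanishes if $d-i>\#J^c+d'$, that is, if $i<\#J$.
\end{proof}

\begin{cor}\label{cor:pure}
Let $\cE$ be admissible and let $\lambda$ be a monomial. Then $H^i_\ord(\lambda \otimes \cE)$, with $U$ acting as~$T$, has a filtration
with classical graded pieces, whose length is bounded in terms of $F$, $p$ and~$\lambda$. If $\lambda$ is generic, the module is classical.
\end{cor}

\begin{proof}
Let $\lambda$ be generic. By Lemma~\ref{lem:game}~(\ref{game:b}) we may assume that all $r_\tau$ equal a multiple $r$ of $2(\#\FF-1)$.
Then $\lambda \otimes \cE$ is the reduction of the Hecke sheaf
$$ \cL = \bigotimes_{\tau \in \Sigma_\fp} \lambda_\tau^r \otimes
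   \bigotimes_{\theta \notin \Sigma_\fp} \omega_\theta^{k_\theta} \otimes \delta_\theta^{(r-k_\theta)/2} $$
on~$X$. By Lemma~\ref{lem:boundary}, multiplication by $\varpi$ on $\cL$ gives a long exact sequence. Since the ordinary cohomology of
$\cL/\varpi$ lies in one degree, that of $\cL$ lies in the same degree, is free, and reduces to it. As $S_\fp \equiv 0$, we have
$U \equiv T$ modulo~$\varpi$. So the module is classical.

By Lemmas \ref{lem:shift} and~\ref{lem:game}~(\ref{game:a}), the corollary follows for all monomials of degree greater than~$d_\fp$,
and it only remains to treat the monomials with all $r_\tau=1$, if there are any. Let $\lambda(J)$ be the one of type~$J$.
For $\tau \in J^c$ there is an exact sequence
$$ 0 \to \lambda(J) \to \lambda' \otimes \cD_\tau \to \lambda(J \cup \{\tau\}) \to 0. $$
We claim that the conclusion holds for its middle term. The second sequence of~\eqref{eq:two} reduces this to monomials
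of degree $d_\fp-1+n_\tau$, which settles the case $n_\tau=p$. If $n_\tau=1$, these monomials have $r_\tau=0$. We can then shift at
$\tau+1,\tau+2,\dots$ up to the first index $\sigma$ with $n_\sigma=p$, after which the degree exceeds~$d_\fp$. This proves the claim.

Hence the conclusion for $\lambda(J)$ in degree~$i$ is equivalent to the conclusion for $\lambda(J \cup \{\tau\})$ in degree $i-1$.
If $i>\#J^c$, we are reduced to $\lambda(\emptyset)$ in degree $i+\#J>d_\fp$, where the cohomology vanishes by admissibility.
If $i \le \#J^c$, we are reduced to $\lambda(\Sigma_\fp)$ in degree $i-\#J^c \le 0$, where it vanishes by Lemma~\ref{lem:H0}.
\end{proof}

\subsection*{The other primes above $p$}

The next lemma adapts the use of thickened Goren--Oort strata in~\cite{RX}.

\begin{lem}\label{lem:away}
The module $H^i(\cO/\varpi)$ has a filtration, stable under $T_\fp$ and the Hecke operators away from~$p$,
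whose graded pieces are subquotients of modules $H^{i'}(\cE)$ with $\cE$ admissible. Its length is bounded in terms of~$d$.
\end{lem}

\begin{proof}
For $I \subseteq \Sigma \setminus \Sigma_\fp$, a twist $\cE$ and positive multiples $m_\theta$ of $2(\#\FF-1)$, let $\cE_I$ be the restriction
of $\cE$ to the scheme defined by the $h_\theta^{m_\theta}$ for $\theta \in I$. These $h_\theta$ are invariant under~$\phi$.
They form a regular sequence on $\Xbar$ and, by the Serre--Tate theorem, on~$\Ybar$. So the definition of $T$ applies to~$\cE_I$.
We prove the assertion for all $H^i(\cE_I)$ by descending induction on~$I$.

On $Z_\theta$ we have a functorial isomorphism $\omega_\theta \cong \nu_{\theta-1}^{n_\theta}$. Its $p^a$-th power extends canonically to the
divisor $p^a Z_\theta$. So a power of $\omega_{\theta-1}^{n_\theta} \otimes \omega_\theta$ is equivariantly trivial on the support of~$\cE_I$, with its scheme structure,
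for $\theta \in I$. The weights $n_\theta w_{\theta-1}+w_\theta$ for $\theta \in I$ and $n_\theta w_{\theta-1}-w_\theta$ for $\theta \notin I \cup \Sigma_\fp$
form a rational basis of the weights away from~$\fp$. Therefore, for divisible~$n$, we can pass from $\cE_I$ to $\cE(n\kappa')_I$ in $d'$ steps.
Each step is an isomorphism or, in one direction or the other, multiplication by a power of some $h_\theta$ with $\theta \notin I$.
Such a multiplication is injective, and its cokernel is covered by the induction hypothesis.
Finally, the Koszul resolution of $\cE(n\kappa')_I$ consists of $2^{\#I}$ twists, which are admissible for suitable~$n$
by Proposition~\ref{prop:pure}. The choice of $n$ may depend on the level, but the number of steps does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
(\ref{class:a}) By Lemma~\ref{lem:away} and Proposition~\ref{prop:doubling} it suffices to treat $H^i_\ord(\cJ \otimes \cE)$ for admissible~$\cE$.
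Apply Corollary~\ref{cor:pure} to the monomials~\eqref{eq:start}.

(\ref{class:b}) We must show that $H^i_\ord(\cJ \otimes \cE)$ is itself classical. The monomials~\eqref{eq:start} are now generic.
Filter each factor $\cI_k^{\otimes(p-1)}/\varpi$ in two steps by its subbundle $\nu_{(k,1)}^{p-1}$, and give $\cJ/\varpi$ the product filtration.
After tensoring with~$\cE$, its $s$-th graded piece has the ordinary cohomology of the direct sum of the monomials~\eqref{eq:start} with $\#J=s$.
This cohomology is classical and lies in degree~$s$. So $H^i_\ord(\cJ \otimes \cE)$ is a subquotient of that of the $i$-th piece.

(\ref{class:c}) Let $\Ha : \omega \to \omega^p$ be the Hasse invariant and put $k=(p-1)p^m$. Then $\Ha^{p^m}$ lifts canonically to a section $h$
of $\omega^k/\varpi^m$. By the functoriality of~$\Ha$, multiplication by $h$ is a map of Hecke sheaves $\omega^{nk}/\varpi^m \to \omega^{(n+1)k}/\varpi^m$ for $n \ge 1$.
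On the ordinary locus let $G^0$ be the multiplicative part of~$A[\fp]$. The bundle $\cJ(G^0)$ has a canonical generator, since
the automorphisms of $G^0$ act trivially on it. Restricting to $G^0$ and sending this generator to~$h$ defines a map
$\cJ/\varpi^m \to \omega^k/\varpi^m$ on the ordinary locus. It commutes with~$\varphi$: where $H$ is \'etale, $\varphi$ preserves both generators,
and where $H=G^0$, it kills both. After multiplication by a large power of~$h$, the map and its compatibility with $\varphi$ extend, giving a map of Hecke sheaves
$\cJ/\varpi^m \to \omega^{nk}/\varpi^m$.

Modulo~$\varpi$ its kernel is filtered by sheaves with $\varphi=0$ and by the monomials~\eqref{eq:start} of non-empty type.
By Lemma~\ref{lem:H0} the map is injective on the $\varpi$-torsion of $H^0_\ord$, hence on all of~$H^0_\ord$.
Cusp forms of large parallel weight lift to~$\cO$, by the ampleness of $\omega$ on the minimal compactification of the Deligne--Pappas model (see~\cite{DDW}),
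and on them $U \equiv T$ modulo~$\varpi^m$. Now use Proposition~\ref{prop:doubling}.
\end{proof}

\section{The Galois representation of weight one}\label{sec:galois}

In this section we draw the Galois theoretic consequences of Theorem~\ref{thm:classical}.

\begin{notat}\label{notat:galois}
\begin{itemize}
\item $I_\fp \subset G_\fp$ is the inertia group and $\Frob_\fp \in G_\fp$ is a lift of Frobenius.
\item A prime $v$ is {\em auxiliary} for~$K$ if $\mathrm{N}v \equiv 1 \bmod p$, if $\rhobar$ is unramified at~$v$ with distinct Frobenius
eigenvalues $\alpha_v,\beta_v$, and if $K_v$ lies in the Iwahori subgroup and contains its centre and its pro-unipotent radical.
For $\sigma \in I_v$ we write $\diam{\sigma}$ for the diamond operator attached to $\sigma$ by class field theory.
\end{itemize}
\end{notat}

\subsection*{Existence}

\begin{prop}\label{prop:existence}
Let $N$ be a non-zero classical module and let $B$ be the image of $\HH$ in $\End(N)$.
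There is a lift $\rho : G_F \to \GL_2(B)$ of~$\rhobar$ which is unramified at all $v \notin S$, $v \nmid p$, with characteristic polynomial
$X^2-T_vX+S_v$ at $\Frob_v$. It has the following properties.
\begin{enumerate}[(a)]
\item\label{ex:a} $U$ is a root of the characteristic polynomial of $\rho(\Frob_\fp)$, and
\begin{equation}\label{eq:ordinary}
\big(\rho(\sigma)-\det\rho(\sigma)\big)\big(\rho(\Frob_\fp)-U\big)=0 \qquad \text{for all } \sigma \in I_\fp.
\end{equation}
Each residual eigenvalue of $U$ is the value at $\Frob_\fp$ of an unramified constituent of $\rhobar|_{G_\fp}$.
\item\label{ex:b} If $v$ is auxiliary, the residual eigenvalues of $U_v$ lie in $\{\alpha_v,\beta_v\}$, and
$\tr\rho(\sigma) = \diam{\sigma}+\diam{\sigma}^{-1}$ for $\sigma \in I_v$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat a sum of the lattices $H^i_\ord(\cL)$. By Lemma~\ref{lem:boundary} and~\cite{Ha}, their generic fibres come from
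cuspidal automorphic representations of regular weight. These have Galois representations satisfying local-global compatibility at all finite places
(see~\cite{Sk} and the references there), which descend to the Hecke algebra by \cite{Ca}, Th\'eor\`eme~2.
At~$\fp$ they are crystalline with smaller Hodge--Tate weight~$0$ at every embedding. Since $T$ is a unit, they have an unramified quotient on which
$\Frob_\fp$ acts as~$U$. This gives~(\ref{ex:a}). At an auxiliary prime they are sums of two tame characters with unramified product, which gives~(\ref{ex:b}).
\end{proof}

\subsection*{Doubling of Galois representations}

The following argument is that of \cite{CS}.

\begin{lem}\label{lem:CS}
Let $N \neq 0$ be an $\HH[T_\fp]$-module whose double is classical. Then the representation $\rho$ attached to $\widetilde{N}$ is unramified at~$\fp$,
and $\rho(\Frob_\fp)$ has characteristic polynomial $X^2-T_\fp X+S_\fp$.
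\end{lem}

\begin{proof}
Let $B_1$ be the image of $\HH[T_\fp]$ in $\End(N)$. The ring $B_1 \oplus B_1U$ acts faithfully on~$\widetilde{N}$.
The coefficient of $U$ in~\eqref{eq:ordinary} shows that $\rho(\sigma)$ is the scalar $\det\rho(\sigma)$. Taking determinants gives $\rho(\sigma)=1$.
The last claim holds because $U$ is a root of only one monic quadratic polynomial over~$B_1$.
\end{proof}

\begin{prop}\label{prop:nilpotent}
Suppose that $N = \bigoplus_i H^i(\cO/\varpi)$ is non-zero, and let $B$ be the image of $\HH$ in $\End(N)$. Let $P \ge c$ be a power of $\#\FF$.
\begin{enumerate}[(a)]
\item\label{nil:a} The semisimplification of $\rhobar|_{G_\fp}$ is unramified.
\item\label{nil:b} There is a lift $\rho' : G_F \to \GL_2(B)$ of~$\rhobar$ which is unramified at all $v \notin S$, $v \nmid p$, with characteristic polynomial
$X^2-T_v^PX+S_v^P$ at $\Frob_v$. For auxiliary $v$ and $\sigma \in I_v$ one has $\tr\rho'(\sigma) = (\diam{\sigma}+\diam{\sigma}^{-1})^P$.
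\item\label{nil:c} If $\fp$ is not exceptional, then $\rho'$ is unramified at~$\fp$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_1$ be the image of $\HH[T_\fp]$ in $\End(N)$ and put $\widetilde{B} = B_1 \oplus B_1U$.
Let $\fn \subset \widetilde{B}$ be the annihilator of the graded pieces in Theorem~\ref{thm:classical}. Then $\fn^c=0$.

(\ref{nil:a}) Let $\alpha,\beta$ be the roots of $X^2-T_\fp X+S_\fp$ modulo any maximal ideal of~$B_1$. Then $\alpha$ is an eigenvalue of~$U$ on a classical module.
So $\rhobar|_{G_\fp}$ has an unramified constituent with Frobenius eigenvalue~$\alpha$. By class field theory $\det\rhobar$ is unramified at~$\fp$ with
value $S_\fp=\alpha\beta$. So the other constituent is unramified with eigenvalue~$\beta$.

(\ref{nil:b}) Proposition~\ref{prop:existence} gives a representation $\rho$ over $B/(B \cap \fn)$. Raising to the $P$-th power is a homomorphism of $\FF$-algebras
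$\widetilde{B}/\fn \to \widetilde{B}$, and we let $\rho'$ be the image of~$\rho$. The formula at $v$ holds because an operator killing the graded pieces has $P$-th power zero.
By \cite{Ca}, Th\'eor\`eme~1, the conjugacy class of $\rho'$ does not depend on~$\fp$.

(\ref{nil:c}) If $e=1$ and $p>2$, then $\rho$ is unramified at~$\fp$ by Theorem~\ref{thm:classical}~(\ref{class:b}) and Lemma~\ref{lem:CS}.
Otherwise $\alpha \neq \beta$ at every maximal ideal of~$B_1$. Write $U^P=u_0+u_1U$ with $u_0,u_1 \in B_1$.
Then $u_1$ is a unit, since it reduces to $(\alpha^P-\beta^P)/(\alpha-\beta) = (\alpha-\beta)^{P-1}$. From~\eqref{eq:ordinary} we get
$$ \big(\rho'(\sigma)-\det\rho'(\sigma)\big)\big(\rho'(\Frob_\fp)-u_0-u_1U\big)=0 $$
over~$\widetilde{B}$, and the coefficient of $U$ again gives $\rho'(\sigma)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A maximal ideal which occurs modulo $\varpi^m$ occurs modulo~$\varpi$. So Theorem~\ref{thm:main}~(\ref{main:a}) follows from
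Proposition~\ref{prop:nilpotent}. In this section we make the assumptions of part~(\ref{main:b}).

Let $K' \subset K$ be normal, and compactify $X_{K'}$ and $X_K$ with the same cone decompositions.
The covering $X_{K'}^\tor \to X_K^\tor$ is Galois, and its inertia groups have order prime to~$p$, being subquotients of unipotent groups away from~$p$.
So the Hochschild--Serre spectral sequence holds for the cohomology of $\omega/\varpi^m$, and the covering is \'etale if its group is a $p$-group.

\subsection*{Taylor--Wiles primes}

For a finite set $Q$ of primes let $R_Q$ be the universal deformation ring of~$\rhobar$, among $\FF$-algebras, for deformations with determinant
$\det\rhobar$ which are unramified outside $S \cup Q$. They are thus unramified at~$p$. If $\rhobar$ itself is not, put $R_Q=0$.

\begin{lem}\label{lem:TW}
Let $V$ be a finite set of primes. There are an integer $h$ and, for all large~$n$, sets $Q_n$ of $h$ primes outside $S \cup V$ with the following properties.
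For $v \in Q_n$ one has $\mathrm{N}v \equiv 1 \bmod p^n$, and $\rhobar(\Frob_v)$ has distinct eigenvalues.
The rings $R_{Q_n}$ are quotients of one power series ring over~$\FF$. If $R_\infty$ is the quotient by a limit of a subsequence of the defining ideals,
then $\dim R_\infty \le h-d$.
\end{lem}

\begin{proof}
Let $S_0$ consist of $S$, the primes above~$p$ and, if $p=2$, the infinite places; put $s=\#S_0$.
Framing at $S_0$ gives a power series ring $R_Q^\square$ over $R_Q$ in $4s-1$ variables.
Let $R^{\mathrm{loc}}$ be the completed tensor product over~$\FF$ of the local lifting rings at $S_0$ with fixed determinant, with unramified lifts above~$p$.
The factors at finite places have dimension at most~$3$; away from~$p$ this follows from \cite{Sh}, Theorem~2.5, by unramified twisting.
The factors at infinite places have dimension~$2$.

For $p>2$, one can choose $Q_n$ such that $R_{Q_n}^\square$ is generated over $R^{\mathrm{loc}}$ by $h+s-1-d$ elements (\cite{Ki1}, Proposition~3.2.5).
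Then $\dim R_\infty \le 3s+(h+s-1-d)-(4s-1) = h-d$.

For $p=2$, let $R'_n$ be the analogue of $R_{Q_n}^\square$ in which the determinant is fixed only at the places of~$S_0$.
One can choose $Q_n$ such that $R'_n$ is generated over $R^{\mathrm{loc}}$ by $2h+1$ elements, and such that $F$ has an extension with group
$G_n=(\ZZ/2^{n-2}\ZZ)^t$, where $t=h+2-s$, which is unramified outside $Q_n$ and split at~$S_0$ (\cite{KW}, Lemma~5.10; \cite{Ki2}, Section~2.2).
Twisting by the tautological character of $G_n$ gives a map $R'_n \to R_{Q_n}^\square[G_n]$. Its image contains all squares, as one sees from determinants and traces.
In the limit we get a finite map from a power series ring in $2h+1$ variables over $R^{\mathrm{loc}}$ to one in $4s-1+t$ variables over~$R_\infty$. Hence
$\dim R_\infty \le (3s-d)+(2h+1)-(4s-1+t)=h-d$.

In both cases the primes are found by Chebotarev's theorem, so they can be taken outside~$V$.
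\end{proof}

\subsection*{Vanishing in the tower}

\begin{thm}\label{thm:vanishing}
For any level $K$ and any finite set $V$ of primes outside~$S$ there is an open normal subgroup $K' \subset K$, maximal at~$p$ and at~$V$, such that
$$ H^i(X_K^\tor,\omega/\varpi)_\fm \to H^i(X_{K'}^\tor,\omega/\varpi)_\fm $$
is zero for all $i>0$.
\end{thm}

\begin{proof}
Let $K_0(Q_n) \subset K$ be of Iwahori level at~$Q_n$. For $a \le n$, the ratio of the diagonal entries maps it onto
$\Delta_a=(\ZZ/p^a\ZZ)^h$; let $K_a(Q_n)$ be the kernel. It contains the centre of~$K$, so it defines an \'etale covering with group~$\Delta_a$.

Adding Iwahori level at one $v \in Q_n$ at most doubles the dimension of the cohomology localised at~$\fm$.
Indeed, on the common kernel of the two trace maps $U_v$ is minus the Atkin--Lehner operator, so $U_v^2=S_v$ there.
On the other hand, $U_v^2-S_v$ is invertible by Theorem~\ref{thm:classical}~(\ref{class:a}) and Proposition~\ref{prop:existence}~(\ref{ex:b}), because $\alpha_v \neq \beta_v$.

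Let $D_n$ be a minimal complex of free $\FF[\Delta_n]$-modules representing the dual of $R\Gamma(\omega/\varpi)_\fm$ at level $K_n(Q_n)$.
Then $D_n \otimes \FF[\Delta_a]$ does the same at level $K_a(Q_n)$. The case $a=0$ shows that $D_n$ lies in the homological degrees $0,\dots,d$ and has bounded rank.
Along a subsequence the $D_n$ converge to a complex $D_\infty$ of finite free modules over $\Lambda=\FF[[\ZZ_p^h]]$, and
\begin{equation}\label{eq:limit}
H_i(D_\infty) = \varprojlim_a H_i(D_\infty \otimes \FF[\Delta_a]).
\end{equation}
We claim that $H_*(D_\infty)$ has dimension at most $h-d$ over~$\Lambda$.

Suppose first that no prime is exceptional. The $S_v$ act through a finite group independent of~$n$, so we can fix $P$ in Proposition~\ref{prop:nilpotent} such that
$\det\rho'=\det\rhobar$ at all these levels. Then $\rho'$ makes $R_{Q_n}$ act on $H_*(D_n \otimes \FF[\Delta_a])$. The actions are compatible in~$a$, since traces generate $R_{Q_n}$.
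If $\gamma_1,\dots,\gamma_h$ is the standard basis of~$\ZZ_p^h$, then each $t_k=(\gamma_k+\gamma_k^{-1}-2)^P$ acts through an element of~$R_{Q_n}$.
For fixed~$a$ the modules have bounded size. After passing to a further subsequence, $R_\infty$ therefore acts $\Lambda$-linearly on~\eqref{eq:limit}, and the $t_k$ act through~$R_\infty$.
Both $\Lambda$ and the image of $R_\infty$ in $\End_\Lambda H_*(D_\infty)$ are finite over $\FF[[t_1,\dots,t_h]]$. So the claim follows from Lemma~\ref{lem:TW}.

Suppose now that $d=2$. By Theorem~\ref{thm:classical}~(\ref{class:c}) and Lemma~\ref{lem:CS}, the previous argument still applies to $H_0(D_\infty)$.
By Serre duality and Lemma~\ref{lem:boundary}, $\Hom_\Lambda(D_\infty,\Lambda)[2]$ is the corresponding complex for a twist of~$\rhobar$, so it also applies to
$H^2(\Hom_\Lambda(D_\infty,\Lambda))$. At a prime of $\Lambda$ of height at most~$1$ both modules vanish, and there $D_\infty$ is quasi-isomorphic to a free module placed in degree~$1$.
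Up to sign, its rank is the Euler characteristic of the cohomology at level $K_0(Q_n)$ localised at~$\fm$, which may be computed in characteristic zero.
It is zero, because a cuspidal representation of parallel weight~$1$ contributes with multiplicities $1,2,1$ (\cite{Ha}). This proves the claim.

By \cite{CG}, Lemma~6.2, a complex of finite free $\Lambda$-modules in the degrees $0,\dots,d$ whose homology has codimension at least~$d$ has homology only in degree~$0$.
The groups on the right of~\eqref{eq:limit} are finite. So for some~$a$ the maps $H_i(D_\infty \otimes \FF[\Delta_a]) \to H_i(D_\infty \otimes \FF)$ vanish for all $i>0$.
Choose $n \ge a$ with $D_n \otimes \FF[\Delta_a] \cong D_\infty \otimes \FF[\Delta_a]$, and let $K'$ be the largest normal subgroup of~$K$ contained in $K_a(Q_n)$.
\end{proof}

\subsection*{Descent from degree zero}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(\ref{main:b})]
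Fix a finite set $V$ of primes outside~$S$. Repeated use of Theorem~\ref{thm:vanishing} gives a decreasing sequence of normal subgroups $K_n \subset K$, maximal at $p$ and~$V$, such that
$$ \varinjlim_n H^i(X_{K_n}^\tor,\omega/\varpi^m)_\fm = 0 \qquad (i>0) $$
for $m=1$, and hence for all~$m$. Let $\Gamma_n$ be the Galois group of $X_{K_n}$ over~$X_K$. The direct limit of the Hochschild--Serre spectral sequences degenerates.
As the cohomology at level~$K$ is finite, for large~$n$ the edge maps
$$ H^i\big(\Gamma_n, H^0(X_{K_n}^\tor,\omega/\varpi^m)_\fm\big) \to H^i(X_K^\tor,\omega/\varpi^m)_\fm $$
are surjective for all~$i$. They commute with $T_v$ and $S_v$ at every prime where $K_n$ is maximal. This includes the primes above~$p$,
since $T_\fp$ is a composite of maps induced by $\Gamma_n$-equivariant morphisms of sheaves.
Consequently, every polynomial relation between these operators on $H^0(X_{K_n}^\tor,\omega/\varpi^m)_\fm$ holds in all degrees at level~$K$.

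By Theorem~\ref{thm:classical}~(\ref{class:c}) and Lemma~\ref{lem:CS}, applied to each $\fp \mid p$, the Hecke algebra of this $H^0$ carries a Galois representation
which is unramified wherever $K_n$ is maximal, with the required characteristic polynomials there. Composing it with the map to $\TT_\fm$ gives $\rho_\fm$, with the required properties
at~$p$, at~$V$ and at almost all other primes. By Chebotarev's theorem and \cite{Ca}, Th\'eor\`eme~1, its conjugacy class does not depend on~$V$.
So it has these properties at every prime outside~$S$.
\end{proof}

\section{Examples}\label{sec:examples}

We work out the shifts for two cubic fields, each with a single prime above~$p$. The only twist is then the trivial one, and it is admissible.
For a monomial~$\lambda$, the bundle $\omega \otimes \lambda$ has weight $1+r_\tau$ or $1-r_\tau$ at~$\tau$, according as $\lambda_\tau$ is $\omega_\tau$ or~$\nu_\tau$.

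\subsection*{Example $p=3$, $F=\QQ(\zeta_9)^+$}

Here $e=3$ and $f=1$. The monomials~\eqref{eq:start} have exponents $(0,0,2)$. So doubling leads to the weights $(1,1,3)$ and $(1,1,-1)$, which are not regular. The shifts
$$ (0,0,2) \to (0,1,1) \to (1,0,1) \to (1,1,0) \to (0,1,3) \to (1,0,3) \to (1,1,2) $$
end at generic monomials. The first and the last shift are of the kind~(\ref{shift:a}) in Lemma~\ref{lem:shift}, and the other four are isomorphisms.
Thus the double of $H^i(X^\tor,\omega/\varpi)_\fm$ is built from ordinary cusp forms of those $\binom{3}{i}$ weights in
$\{2,0\} \times \{2,0\} \times \{3,-1\}$ which have $i$ entries less than~$1$.

Suppose that $\rhobar_\fm$ is absolutely irreducible and that $\fp$ is not exceptional. Then $\rhobar_\fm$ is unramified at~$\fp$ by Theorem~\ref{thm:main}~(\ref{main:a}), whereas $F(\zeta_3)/F$ is ramified there.
So the Taylor--Wiles condition holds automatically, and part~(\ref{main:b}) applies.

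\subsection*{Example $p=2$, $F=\QQ(\zeta_7)^+$}

Here $e=1$ and $f=3$. The monomials~\eqref{eq:start} have exponents $(1,1,1)$, giving the eight weights in $\{2,0\}^3$.
They are regular but not generic, and no shift applies to them. This is the case treated at the end of the proof of Corollary~\ref{cor:pure}.
Two of these weights which differ in one entry are linked by a bundle $\lambda' \otimes \cD_\tau$, which leads, up to rotation, to the exponents $(3,0,1)$.
The shifts $(3,0,1) \to (3,2,0) \to (2,2,2)$ then reach generic monomials, whose weights lie in $\{3,-1\}^3$.

\end{document}
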